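\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theor}{Theorem}[section]
\newtheorem{Lem}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}[Theor]{Definition}
\newtheorem{Asmp}[Theor]{Assumption}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\Fd}{\mathbf{F}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\title{Hull quantiles: geometric quantiles that follow\\ the tails of every distribution}
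\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric quantiles are robust, need no moments, and solve a convex problem, but their extremes leave the support and, under finite variance, ignore the tails to first order. We show that this defect can be removed while keeping those advantages. We replace the distance to one observation by the sum over $N$ of the distances to the convex hull of $N$ observations. For every distribution on $\R^d$, the resulting quantile of order $\alpha$ lies at a halfspace depth level comparable to $1-\alpha$, with constants depending only on $d$. Its breakdown point equals that of the geometric quantile. For absolutely continuous laws, the quantile map is a homeomorphism from the unit ball onto the interior of the convex hull of the support, and sample quantiles are root-$n$ asymptotically normal at almost every index. Extreme quantiles recover the index of any regularly varying tail and the limit shape of light tails. We also prove that no equivariant distribution function that is polynomial in the underlying law can achieve this depth calibration, and that continuity forces the exponential dependence of our lower bound on $d$.
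\end{abstract}

\setcounter{tocdepth}{2}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}

Let $Z$ have law $P$ on $\R^d$. For $\alpha\in[0,1)$ and a unit vector $u$, \citet{Cha96} defined the geometric quantile $Q^{\rm g}_P(\alpha u)$ by minimizing
\begin{equation}\label{eq:geo}
x\mapsto \E\big[\|x-Z\|-\|Z\|\big]-\alpha\ps{u}{x}.
\end{equation}
This convex problem makes sense for every $P$. Its sample solution is root-$n$ asymptotically normal under mild conditions \citep{Cha96,Kol97}, and its breakdown point is $(1-\alpha)/2$ in every dimension \citep{KonPai26}.

The order $\alpha$, however, says little about where the quantile lies within the distribution. If $P$ has covariance matrix $\Sigma$ and is not carried by a line, then
\begin{equation}\label{eq:GS}
(1-\alpha)\|Q^{\rm g}_P(\alpha u)\|^2\to \tfrac12\big(\operatorname{Tr}\Sigma-\ps{u}{\Sigma u}\big),\qquad \alpha\to1,
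\end{equation}
see \citet{GirStu17}. Thus a bounded law, a Gaussian law and a Pareto-type law with the same covariance have the same extreme quantiles to first order, and the contours are longest where the variance is smallest. The tail index governs the growth rate only for tails so heavy that the variance is infinite \citep{GirStu15}. Without moment assumptions, \citet{SKV26} showed for continuous laws with full support that geometric regions contain certain halfspace depth regions. That inclusion is one-sided, and its constant depends on $P$.

\citet{KonStu26} asked whether a change of loss could make the extremes informative. They described all equivariant distribution functions that are linear in the density. For those arising from their convex losses, they found that the first-order extremes of finite-variance laws still carry no tail information.

The two main alternatives do follow the tails, at a price. Halfspace depth regions have a satisfactory extreme value theory \citep{HeEin17}. But the halfspace median has breakdown point $1/3$ under symmetry \citep{DonGas92} and a non-standard limit law \citep{BaiHe99}. Transport quantiles \citep{CGHH17,Hal21} inherit regular variation \citep{ValSeg18,Reb26}. But the estimation of transport maps suffers from the curse of dimensionality \citep{HutRig21}, and the influence function of transport quantiles has a pole \citep{Gon26}. This leaves the question whether one quantile map can have the statistical properties of \eqref{eq:geo} and also follow the tails of every distribution.

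\subsection{Contribution of this paper}

We construct such a map. Let $Z_1,Z_2,\ldots$ be independent with law $P$, and put $K_N=\conv\{Z_1,\ldots,Z_N\}$. A \emph{hull quantile} of order $\alpha$ in direction $u$ is a minimizer of
\begin{equation}\label{eq:obj}
x\mapsto\sum_{N=1}^\infty \E\big[\dist(x,K_N)-\dist(o,K_N)\big]-\lambda(\alpha)\ps{u}{x},
\qquad \lambda(\alpha)=\frac{2}{1-\alpha}-\frac{2}{1+\alpha}.
\end{equation}
Here $o$ is any point at which the halfspace depth
$$
D_P(x)=\inf\{P[H]: H \text{ is a closed halfspace containing } x\}
$$
is positive. The choice of $o$ only affects an additive constant, and there is no tuning parameter. The term $N=1$ is the expected distance appearing in \eqref{eq:geo}. On the real line, the minimizers are exactly the usual quantiles of order $(1+\alpha u)/2$.

We write $\PPP(\R^d)$ for the set of Borel probability measures with the weak topology, $\B^d$ for the open unit ball and $\S^{d-1}$ for the unit sphere. A law is called \emph{diffuse} if it gives mass zero to every hyperplane. Unless stated otherwise, $d\ge2$. Throughout, $\kappa=5000$. The next theorem collects our main results.

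\begin{Theor}\label{ThMain}
Let $P\in\PPP(\R^d)$ be arbitrary, and let $\alpha\in[0,1)$ and $u\in\S^{d-1}$.
\begin{enumerate}[label=(\roman*)]
\item A hull quantile $q$ exists. If $P$ is not carried by a line, then $q=Q_P(\alpha u)$ is unique and depends continuously on $(P,\alpha u)$.
\item Every hull quantile $q$ satisfies
$$
D_P(q)\ge \kappa^{-d}\,\frac{1-\alpha}{2}
\qquad\text{and}\qquad
D_P(q+tu)\le (d+1)(1-\alpha)\quad\text{for all } t>0 .
$$
\item The breakdown point of $q$ is exactly $(1-\alpha)/2$.
\item If $P$ is diffuse, then $Q_P$ is a homeomorphism from $\B^d$ onto the interior of $\conv(\supp P)$.
\item If $P$ is diffuse, then for almost every $\alpha u\in\B^d$ the sample hull quantile is root-$n$ asymptotically normal, and has a Bahadur representation with bounded summands. If $P$ has a density of bounded variation, this holds at every index, with a nonsingular covariance matrix.
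\item If $P$ is regularly varying with any index $\gamma\in(0,\infty)$ and normalizing function $b$, then $q/b(2/(1-\alpha))$ converges as $\alpha\to1$. The limit is non-zero whenever the tail measure charges $\{z:\ps{u}{z}>0\}$. If instead the sample hulls have a deterministic limit shape under a slowly varying normalization, then the normalized quantile approaches the face of that shape exposed by $u$. The same limits hold for sample quantiles when $n(1-\alpha_n)\to\infty$.
\end{enumerate}
\end{Theor}

Part (ii) is the central statement. It extends the inequalities $P[Z\ge q]\ge(1-\alpha)/2\ge P[Z>q]$ that define a univariate quantile, and it holds at all levels, for discrete and degenerate laws as well as smooth ones. As an instance of (vi), for $P=\mathcal N(0,\Sigma)$ with $\Sigma$ nonsingular,
\begin{equation}\label{eq:Gauss}
\frac{Q_P(\alpha u)}{\sqrt{2\log(1/(1-\alpha))}}\to \frac{\Sigma u}{\sqrt{\ps{u}{\Sigma u}}},\qquad \alpha\to1 .
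\end{equation}
In contrast with \eqref{eq:GS}, the extreme contours have the size of the sample extremes and the shape of the density contours.

Two negative results explain the form of Theorem~\ref{ThMain}. An equivariant distribution function of finite degree in $P$ cannot keep its quantiles within the convex hull of the support (Proposition~\ref{PropPoly}). And no continuous location functional can guarantee a depth above $\frac43 2^{-d}$ (Proposition~\ref{PropExp}), so the exponential order in (ii) is optimal.

Random hulls have been linked to depth before. They approximate floating bodies \citep{BarLar88}, and \citet{HLO23} proved that the number of observations needed to capture $x$ in the hull is comparable to $1/D_P(x)$. We rely on their argument. Expected hulls define trimmed regions for integrable laws \citep{Cas07}, and volumes of random simplices define location functionals of finite degree \citep{Oja83,DurPai22}. To our knowledge, the objective \eqref{eq:obj} is new. So is the main inequality, Theorem~\ref{ThCancel}, which limits the cancellation among the normal vectors to the successive hulls.

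Some limitations should be stated. The value of $\kappa$ is far from optimized. Hull quantiles are equivariant under similarities, like geometric quantiles, and we make no claim of affine equivariance. We do not know whether $Q_P$ determines $P$ when $d\ge2$, as the geometric quantile map does \citep{Kol97}. All proofs are in Appendix~\ref{sec:proofs}.

\section{An obstruction for polynomial distribution functions}\label{sec:poly}

We use the notion of a distribution function mechanism from \citet{KonStu26}, without their linearity assumption. Let $\mathcal P\subset\PPP(\R^d)$ be convex, invariant under rigid motions, and contain the uniform law on $\B^d$. A mechanism assigns to each $P\in\mathcal P$ a map $\Fd_P:\R^d\to\overline{\B^d}$. The point $x$ is then read as a quantile of order $\|\Fd_P(x)\|$.

The mechanism is \emph{equivariant} if $\Fd_{P'}(Ox+a)=O\Fd_P(x)$ whenever $O$ is orthogonal and $P'$ is the image of $P$ under $z\mapsto Oz+a$. It has \emph{degree at most $k$} if $t\mapsto \Fd_{(1-t)P_0+tP_1}(x)$ is a polynomial of degree at most $k$ on $[0,1]$, for all $P_0,P_1$ and $x$. This covers the expectation of any bounded kernel in $k$ observations.

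\begin{Prop}\label{PropPoly}
For each $k\ge1$ there is $c_k>0$ with the following property. If $\Fd$ is equivariant and of degree at most $k$, and $\|x\|\ge1$, then some $P\in\mathcal P$ carried by $\{z:\|z\|\le2\}$ satisfies
$$
\|\Fd_P(x)\|\le 1-c_k\|x\|^{-2k}.
$$
\end{Prop}

Laws on a fixed ball therefore have quantiles of order at most $\alpha$ at distances of order $(1-\alpha)^{-1/(2k)}$. For $k=1$ this is the rate in \eqref{eq:GS}. This obstruction is the reason for using all sample sizes $N$ in \eqref{eq:obj}.

\section{Existence and uniqueness}\label{sec:exist}

Put $\Omega_P=\{x:D_P(x)>0\}$. This set is not empty, because every law has a \emph{centerpoint}, that is, a point of depth at least $1/(d+1)$ \citep{Rad46,DonGas92}. Define
$$
p_N(x)=\P[x\notin K_N],\qquad T_P(x)=\sum_{N\ge1}p_N(x).
$$
The following lemma is a variant of the main result of \citet{HLO23}.

\begin{Lem}\label{LemCapture}
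Let $\tau=D_P(x)$. If $\tau=0$, then $T_P(x)=\infty$. If $\tau>0$, then
$$
\frac1\tau-1\le T_P(x)\le \frac{2(d+1)}{\tau}-2,
\qquad
p_N(x)\le 2^{1-N\tau/(5(d+1))}.
$$
\end{Lem}

For any non-empty compact convex set $K$,
\begin{equation}\label{eq:basic}
\dist(x,K)-\dist(y,K)\ge-\|x-y\|\,\I[y\notin K],
\end{equation}
where $\I$ denotes the indicator. Together with the lemma, this shows that the series below is well defined in $(-\infty,\infty]$ and finite on $\Omega_P$.

\begin{Defin}
Fix $o\in\Omega_P$. The \emph{hull potential} of $P$ is
$$
\Phi_P(x)=\sum_{N\ge1}\E\big[\dist(x,K_N)-\dist(o,K_N)\big].
$$
A \emph{hull quantile} of order $\alpha\in[0,1)$ in direction $u\in\S^{d-1}$ is a minimizer of $\Phi_P-\lambda(\alpha)\ps{u}{\cdot}$ over $\R^d$. When it is unique, it is denoted by $Q_P(\alpha u)$.
\end{Defin}

The formula for $\lambda$ in \eqref{eq:obj} defines an odd increasing bijection from $(-1,1)$ onto $\R$. We shall use that
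\begin{equation}\label{eq:lambda}
\lambda(\alpha)+1\le\frac{2}{1-\alpha}\le\lambda(\alpha)+2\quad(0\le\alpha<1),
\qquad
\sum_{N\ge1}\big(p^N-(1-p)^N\big)=\lambda(2p-1).
\end{equation}

\begin{Theor}\label{ThExist}
Let $d\ge1$ and $P\in\PPP(\R^d)$.
\begin{enumerate}[label=(\roman*)]
\item $\Phi_P$ is convex and lower semicontinuous. It is infinite outside the closed convex hull of $\supp P$, and $\Phi_P(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. Hull quantiles exist, and they are unique if $P$ is not carried by a line.
\item If $q$ is a hull quantile of $P$ with index $\alpha u$, then $cOq+a$ is a hull quantile of the law of $cOZ+a$ with index $\alpha Ou$, for all $c>0$, $a\in\R^d$ and orthogonal $O$.
\item Suppose that $P$ is carried by $x_0+\R e$, with $\|e\|=1$. Define $\beta\in[-\alpha,\alpha]$ by $\lambda(\beta)=\lambda(\alpha)\ps{u}{e}$. The hull quantiles are the points $x_0+te$, where $t$ is a quantile of order $(1+\beta)/2$ of $\ps{Z-x_0}{e}$.
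\end{enumerate}
\end{Theor}

Let $\pi_K$ be the nearest point projection onto $K$. Put $\nu(x,K)=(x-\pi_Kx)/\|x-\pi_Kx\|$ if $x\notin K$, and $\nu(x,K)=0$ otherwise. This vector is a subgradient of $\dist(\cdot,K)$ at $x$, and it is the gradient if $x\notin\partial K$.

The infinite series does not prevent computation. Let $P$ be an empirical law on $n$ points, and let $\sigma$ be the first time at which all of them have been drawn. On the convex hull of the data, $\sum_{N<\sigma}\nu(x,K_N)$ is an unbiased subgradient of $\Phi_P$. It costs at most $n$ projections onto polytopes, and its second moment is at most $\E\sigma^2=O(n^2\log^2n)$. By the standard bound for the projected stochastic subgradient method, $O((n\log n+\lambda(\alpha))^2/\ve^2)$ iterations bring the expected excess objective below $\ve$ times the diameter of the data. This number does not depend on $d$.

\section{Mapping properties and halfspace depth}\label{sec:depth}

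For $x\in\Omega_P$, define
$$
G_P(x)=\sum_{N\ge1}\E\,\nu(x,K_N).
$$
The first term is the geometric distribution function, and $\|G_P(x)\|\le T_P(x)$. A reverse inequality is less evident. When $P$ is close to a lower-dimensional law, the hulls may pass on either side of $x$ for a long time, so that their normals nearly cancel. This can happen at several scales in succession. The next theorem bounds the total loss.

\begin{Theor}\label{ThCancel}
For every $P\in\PPP(\R^d)$ and $x\in\Omega_P$,
$$
\frac{1}{D_P(x)}\le 1+T_P(x)\le\kappa^d\big(1+\|G_P(x)\|\big).
$$
\end{Theor}

Hence $\|G_P\|$ blows up wherever the depth tends to zero. For diffuse laws this makes $\Phi_P$ a barrier for the convex hull of the support.

\begin{Theor}\label{ThHomeo}
Let $P$ be diffuse. Then $\Omega_P$ is the interior of $\conv(\supp P)$, and $G_P=\nabla\Phi_P$ is a homeomorphism from $\Omega_P$ onto $\R^d$. The map $Q_P(\alpha u)=G_P^{-1}(\lambda(\alpha)u)$ is a homeomorphism from $\B^d$ onto $\Omega_P$. For every $\alpha\in[0,1)$,
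$$
\big\{D_P\ge(d+1)(1-\alpha)\big\}\ \subset\ \big\{Q_P(w):\|w\|\le\alpha\big\}\ \subset\ \big\{D_P\ge\kappa^{-d}(1-\alpha)/2\big\}.
$$
\end{Theor}

For laws with atoms the depth has jumps, and the calibration takes the following form.

\begin{Theor}\label{ThDepth}
Let $P\in\PPP(\R^d)$, and let $q$ be a hull quantile of order $\alpha$ in direction $u$. Then $D_P(q)\ge\kappa^{-d}(1-\alpha)/2$, and $D_P(q+tu)\le(d+1)(1-\alpha)$ for all $t>0$.
\end{Theor}

\section{Continuity and robustness}\label{sec:robust}

The \emph{breakdown point} at $P$ is the infimum of those $\ve$ for which the hull quantiles of $(1-\ve)P+\ve R$, at a fixed index, are unbounded as $R$ ranges over $\PPP(\R^d)$. Although a large sample almost certainly contains an outlier, the terms $N\ge2$ cause no loss of robustness in this sense.

\begin{Theor}\label{ThRobust}
Let $P\in\PPP(\R^d)$ and $\alpha u\in\B^d$.
\begin{enumerate}[label=(\roman*)]
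\item Let $P_k\to P$ weakly and $\alpha_ku_k\to\alpha u$, and let $q_k$ be a hull quantile of $P_k$ with index $\alpha_ku_k$. Then $(q_k)$ is bounded, and its cluster points are hull quantiles of $P$ with index $\alpha u$.
\item The breakdown point at $P$ equals $(1-\alpha)/2$.
\end{enumerate}
\end{Theor}

In particular, the hull median is continuous at laws not carried by a line, has breakdown point $1/2$, and has depth at least $\kappa^{-d}/2$. Centerpoints are much deeper, but they cannot be selected continuously in high dimension.

\begin{Prop}\label{PropExp}
Let $\mu$ be a weakly continuous $\R^d$-valued map on the finitely supported laws that are not carried by a line. Then $D_P(\mu(P))\le\frac43\,2^{-d}$ for some such law $P$.
\end{Prop}

The largest depth that a continuous location functional can guarantee is therefore $e^{-\Theta(d)}$.

\section{Behaviour of extreme hull quantiles}\label{sec:extreme}

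Theorem~\ref{ThDepth} locates extreme hull quantiles without any assumption. Exact limits are available in the two standard tail regimes. Compact convex sets are endowed with the Hausdorff metric.

\begin{Asmp}[Heavy tails]\label{AsH}
There are $\gamma\in(0,\infty)$, a function $b$ regularly varying with index $1/\gamma$, and a non-zero measure $\Lambda$ on $\R^d\setminus\{0\}$ such that $m\P[Z/b(m)\in A]\to\Lambda(A)<\infty$ as $m\to\infty$, for each Borel set $A$ bounded away from $0$ with $\Lambda(\partial A)=0$.
\end{Asmp}

In this case $\Lambda(cA)=c^{-\gamma}\Lambda(A)$ for $c>0$. Let $\Pi_t$ be a Poisson process with intensity $t\Lambda$, and set
\begin{equation}\label{eq:Psi}
\Psi_\Lambda(x)=\int_0^\infty \E\dist\big(x,\conv(\{0\}\cup\Pi_t)\big)\,dt .
\end{equation}

\begin{Asmp}[Light tails]\label{AsL}
There are a slowly varying function $b>0$ and a compact convex set $C$ such that $K_N/b(N)\to C$ in probability.
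\end{Asmp}

This holds for every law with bounded support, with $b\equiv1$ and $C=\conv(\supp P)$. It holds for $\mathcal N(0,\Sigma)$ with $b(N)\sim\sqrt{2\log N}$ and $C=\{x:\ps{x}{\Sigma^{-1}x}\le1\}$ \citep{Goo88}.

\begin{Theor}\label{ThExtreme}
Let $\alpha_k\to1$ and $u_k\to u$ in $\S^{d-1}$. Put $m_k=2/(1-\alpha_k)$, and let $q_k$ be a hull quantile of $P$ with index $\alpha_ku_k$.
\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{AsH}, $\Psi_\Lambda-\ps{u}{\cdot}$ has a unique minimizer $q_\Lambda(u)$, and $q_k/b(m_k)\to q_\Lambda(u)$. If $\Lambda\{z:\ps{u}{z}>0\}>0$, then $q_\Lambda(u)\ne0$.
\item Under Assumption~\ref{AsL}, the distance from $q_k/b(m_k)$ to the set of maximizers of $\ps{u}{\cdot}$ over $C$ tends to $0$.
\end{enumerate}
\end{Theor}

Part (i) has no threshold at $\gamma=2$, and its limit depends on $P$ only through the tail measure. Part (ii) gives \eqref{eq:Gauss}.

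\section{Empirical hull quantiles}\label{sec:emp}

Let $X_1,X_2,\ldots$ be independent with law $P$, and let $P_n$ be the empirical law of the first $n$. If $P$ is not carried by a line, Theorem~\ref{ThRobust}(i) shows that $Q_{P_n}\to Q_P$ almost surely, uniformly on compact subsets of $\B^d$. To describe the fluctuations, define for $x\in\Omega_P$
\begin{equation}\label{eq:IF}
I(x,z)=\sum_{N\ge1}N\Big(\E\,\nu\big(x,\conv\{z,Z_2,\ldots,Z_N\}\big)-\E\,\nu(x,K_N)\Big).
\end{equation}
With $p_0=1$, the $N$th term has norm at most $2Np_{N-1}(x)$. By Lemma~\ref{LemCapture}, the series converges uniformly in $z$. Thus $I(x,\cdot)$ is bounded, and it has mean zero under $P$.

\begin{Theor}\label{ThCLT}
Let $P$ be diffuse and $q=Q_P(\alpha u)$. Let $\hat q_n$ be a hull quantile of $P_n$ with index $\alpha u$. If $G_P^{-1}$ is differentiable at $\lambda(\alpha)u$, with Jacobian matrix $J$, then
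$$
\sqrt n(\hat q_n-q)=-\frac{1}{\sqrt n}\sum_{i=1}^n J\,I(q,X_i)+o_{\rm P}(1)
\ \stackrel{d}{\to}\ \mathcal N\big(0,\,J\operatorname{Cov}(I(q,X_1))J^T\big).
$$
Moreover:
\begin{enumerate}[label=(\roman*)]
\item The differentiability condition holds for Lebesgue-almost every $\alpha u\in\B^d$.
\item If $P$ has a density $f$ whose distributional gradient $Df$ is a finite measure, then the condition holds for every $\alpha u\in\B^d$. In this case $J^{-1}=\int I(q,z)\,Df(dz)^T$, and the limiting covariance matrix is nonsingular.
\end{enumerate}
\end{Theor}

Part (ii) covers Gaussian and Student laws, uniform laws on convex bodies, and their finite mixtures. Our last result lets the order increase with the sample size.

\begin{Theor}\label{ThEmpExtreme}
Let $\alpha_n\to1$, $n(1-\alpha_n)\to\infty$ and $u_n\to u$. Then both limits in Theorem~\ref{ThExtreme} hold in probability for hull quantiles of $P_n$ with index $\alpha_nu_n$.
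\end{Theor}

For example, suppose that Assumption~\ref{AsH} holds with $q_\Lambda(u)\ne0$, and put $\alpha_n'=(1+\alpha_n)/2$. Then $\log_2(\|Q_{P_n}(\alpha_n'u)\|/\|Q_{P_n}(\alpha_nu)\|)$ is a consistent estimator of $1/\gamma$, for every $\gamma>0$.

\appendix
\section{Supplementary material -- Proofs}\label{sec:proofs}

We use three elementary facts about depth. The sets $\{D_P\ge\tau\}$ are convex. A point of positive depth lies in the closed convex hull of the support. Finally, $D_P(x)$ is upper semicontinuous in $(x,P)$, as one sees by enlarging a halfspace slightly and applying the portmanteau theorem.

\subsection{Proof of Proposition~\ref{PropPoly}}

Choose a unit vector $a$ with $\|x-a\|=\|x\|$. Let $P_0$ and $P_1$ be uniform on the unit balls centered at $0$ and $a$. Put $p(t)=\Fd_{(1-t)P_0+tP_1}(x)$. The vector $p(0)$ is fixed by every orthogonal map fixing $x$, so $p(0)=\rho x/\|x\|$ for some $\rho\in[-1,1]$. Equivariance then gives $p(1)=\rho(x-a)/\|x\|$.

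Let $\ve=\max_{t\in[0,1]}(1-\|p(t)\|^2)$. Since $1-\|p\|\ge(1-\|p\|^2)/2$, it suffices to show that $\ve\ge c\|x\|^{-2k}$ with $c=c(k)>0$. We may assume $\ve<1/2$, so that $\|p(1)-p(0)\|\ge1/(2\|x\|)$.

The polynomial $1-\|p\|^2$ has degree at most $2k$ and lies between $0$ and $\ve$ on $[0,1]$. Its coefficients are therefore $O_k(\ve)$. Hence $\|p\|=O_k(1)$ on $[0,S]$ whenever $S\ge1$ and $\ve S^{2k}\le1$. Markov's inequality for polynomials gives $\|p'\|=O_k(1/S)$ on $[0,S]$. It follows that $S=O_k(\|x\|)$ for every such $S$, which is the required bound. \qed

\subsection{Proofs for Section~\ref{sec:exist}}

\begin{proof}[Proof of Lemma~\ref{LemCapture}]
Write $p_N=p_N(x)$ and $p_0=1$. If the first $N$ points avoid a closed halfspace containing $x$, then $x\notin K_N$. Thus $p_N\ge(1-\tau)^N$, which gives the lower bounds.

Let $\tau>0$. We follow \citet{HLO23} to obtain
\begin{equation}\label{eq:rec}
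(N-d)p_N\le N(1-\tau)p_{N-1},\qquad N\ge1 .
\end{equation}
This is trivial for $N\le d$. Let $N>d$ and $x\notin K_N$. The point $\pi_{K_N}x$ lies in a supporting hyperplane, so it is a convex combination of at most $d$ of the $Z_i$. For at least $N-d$ indices $i$, the hull $K^{(i)}$ of the other $N-1$ points therefore has the same nearest point to $x$. For such $i$, we have $x\notin K^{(i)}$ and $\ps{Z_i-x}{\nu(x,K^{(i)})}<0$. For fixed $i$ this event has probability at most $(1-\tau)p_{N-1}$, and \eqref{eq:rec} follows.

By \eqref{eq:rec}, $p_N$ decays geometrically. Put $A=\sum_{N\ge0}p_N$ and $B=\sum_{N\ge0}(N+1)p_N$. Summing \eqref{eq:rec} gives $B-(d+1)A+d\le(1-\tau)B$, so $\tau B\le(d+1)A$. If $\sigma$ is the first $N$ with $x\in K_N$, then $A=\E\sigma$ and $B=\E[\sigma(\sigma+1)]/2\ge A(A+1)/2$. Hence $T_P(x)+2=A+1\le2(d+1)/\tau$.

Finally, let $M=\lceil4(d+1)/\tau\rceil\le5(d+1)/\tau$. Then $Mp_M\le T_P(x)\le M/2$. Independence of disjoint groups of $M$ points gives $p_N\le2^{-\lfloor N/M\rfloor}\le2^{1-N/M}$.
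\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThExist}]
(i) The $N$th term $\varphi_N$ of $\Phi_P$ is convex and $1$-Lipschitz. By dominated convergence, $\varphi_N(x)/\|x\|\to1$ as $\|x\|\to\infty$. By \eqref{eq:basic}, $\varphi_N(x)\ge-\|x-o\|p_N(o)$, and these lower bounds are summable. Fatou's lemma gives lower semicontinuity and superlinear growth, so minimizers exist. If $x$ is at distance $c>0$ from $\conv(\supp P)$, then $\varphi_N(x)\ge c(1-p_N(o))-\|x-o\|p_N(o)$, so $\Phi_P(x)=\infty$. If $P$ is not carried by a line, then $\varphi_1$ is strictly convex \citep{MilDuc87}, which gives uniqueness.

(ii) Under this change of variables the objective is multiplied by $c$, up to an additive constant.

(iii) By (i), we may work on the line. Let $F$ be the distribution function there. The derivative of $\varphi_N$ is $F^N-(1-F)^N$ almost everywhere. By \eqref{eq:lambda}, the objective is, up to a constant,
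$$
t\mapsto\int_o^t\big(\lambda(2F(r)-1)-\lambda(\beta)\big)\,dr,
$$
where $\lambda(\pm1)=\pm\infty$. Summation and integration can be exchanged because $\sum_N(1-F)^N$ is bounded to the right of $o$, and $\sum_NF^N$ is bounded to its left. The integrand has the sign of $F(r)-(1+\beta)/2$, and the claim follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec:depth}}

The next lemma chooses a point one coordinate at a time. A deterministic lifting by medians of the same kind is used by \citet{MulWer13}.

\begin{Lem}\label{LemMedian}
Let $W_1,W_2,\ldots$ be independent and identically distributed in $\R^m$. For $y\in\R^m$, let $\rho_i$ be the first $n$ such that $\conv\{W_1,\ldots,W_n\}$ contains a point with first $i$ coordinates $y_1,\ldots,y_i$. There is a deterministic $y$ such that $\E\rho_i\le3^i$ for $i=1,\ldots,m$.
\end{Lem}

\begin{proof}
Put $\rho_0=1$ and suppose that $y_1,\ldots,y_{i-1}$ have been chosen. Cut the sequence into consecutive independent stretches, each distributed as $(W_1,\ldots,W_{\rho_{i-1}})$. Among the points in the hull of a stretch that begin with $y_1,\ldots,y_{i-1}$, let $Y$ be the smallest $i$th coordinate. Take for $y_i$ a median of $Y$.

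Once one stretch has $Y\le y_i$ and one has $Y\ge y_i$, a convex combination matches $y_1,\ldots,y_i$. The first stretch gives one of these events, and the other takes at most two more stretches on average. Wald's identity gives $\E\rho_i\le3\E\rho_{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThCancel}]
The first inequality is in Lemma~\ref{LemCapture}. For the second, translate so that $x=0$. Put $g=\|G_P(0)\|$, $T=T_P(0)<\infty$ and $a_N=-\nu(0,K_N)$. Let $C_N$ be the convex cone generated by $Z_1,\ldots,Z_N$. The vector $a_N$ is zero if $0\in K_N$, and otherwise it is the unit vector pointing to $\pi_{K_N}0$. Consequently,
\begin{equation}\label{eq:cone}
a_N\in C_N,\qquad \ps{a_N}{c}\ge0\quad\text{for all } c\in C_N .
\end{equation}
Consider the seminorm $h(\theta)=\E\sum_N|\ps{a_N}{\theta}|\le T\|\theta\|$. Since $|t|=t+2t_-$, where $t_-=\max(-t,0)$,
\begin{equation}\label{eq:h}
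h(\theta)\le g\|\theta\|+2\,\E\sum_N\ps{a_N}{\theta}_- .
\end{equation}
If the theorem fails, we shall find a deterministic $y$ for which $h(y)$ is large, although $y$ is quickly approximated by points of $C_N$ in the coordinates that matter. By \eqref{eq:cone}, this will contradict \eqref{eq:h}.

\medskip\noindent\emph{Step 1. A gap in the values of $h$.}
Choose an orthonormal basis successively, letting $e_i$ minimize $h$ over unit vectors orthogonal to $e_1,\ldots,e_{i-1}$. Then $h(e_i)$ is non-decreasing in $i$. Put
$$
s_k=1+g+h(e_1)+\cdots+h(e_k),\qquad 0\le k\le d .
$$
Since $1+T\le s_d$, it suffices to prove $s_d\le\kappa^ds_0$. Suppose not, and let $k$ minimize $\kappa^{-k}s_k$. Then $k<d$. Write $s=s_k$, $m=d-k$ and $f_i=e_{k+i}$. For $1\le i\le m$ we have $s+ih(f_i)\ge s_{k+i}\ge\kappa^is$, and hence
\begin{equation}\label{eq:gap}
h(f_i)\ge(\kappa/2)^is .
\end{equation}

From now on, $\theta_i$ denotes $\ps{\theta}{f_i}$ for a vector $\theta$. If $\theta$ is in the span of $f_1,\ldots,f_m$, the minimality of $f_j$ gives
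$$
|\theta_j|h(f_j)\le h\Big(\sum_{i\ge j}\theta_if_i\Big)\le h(\theta)+\sum_{i<j}|\theta_i|h(f_i).
$$
By induction on $j$,
\begin{equation}\label{eq:coord}
|\theta_j|h(f_j)\le2^{j-1}h(\theta).
\end{equation}

\medskip\noindent\emph{Step 2. Short blocks.}
Put $\omega(a)=\sum_{l\le k}|\ps{a}{e_l}|$, so that $\E\sum_N\omega(a_N)=s-1-g$. Let $\sigma$ be the first $N$ with $\omega(a_N)\le1/2$. Then $\sigma-1\le2\sum_N\omega(a_N)$, so $\E\sigma\le2s$. Call $(Z_1,\ldots,Z_\sigma)$ a \emph{block} and $b=a_\sigma$ its \emph{output}. Restarting with fresh points after each block cuts $(Z_N)$ into independent and identically distributed blocks.

If $\P[b=0]\ge1/2$, the origin enters the hull after at most two blocks on average, so $T\le4s$. This is impossible, since $T\ge h(f_1)\ge\kappa s/2$. Therefore $\P[b\ne0]>1/2$.

When $b\ne0$, we have $\sum_i|b_i|\ge1-\omega(b)\ge1/2>\sum_i4^{-i}$. Hence
$$
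\sum_{i=1}^m\P\big[|b_i|>4^{-i}\big]>\frac12>\sum_{i=1}^m3^{-i}.
$$
Let $j$ be the largest $i$ with $\P[|b_i|>4^{-i}]>3^{-i}$. We have $\sum_{i>j}3^{-i}\le3^{-j}/2$. After replacing $f_j$ by $-f_j$ if necessary, the event
\begin{equation}\label{eq:good}
b_j>4^{-j},\qquad |b_i|\le4^{-i}\quad\text{for all } i>j
\end{equation}
thus has probability at least $3^{-j}/4$.

Group the blocks into \emph{rounds}, each ending with the first block whose output satisfies \eqref{eq:good}. The rounds are independent and identically distributed. By Wald's identity, each uses at most $8\cdot3^js$ points on average. Let $W_1,W_2,\ldots$ be their final outputs. Each is a unit vector that satisfies \eqref{eq:good} and lies in the cone generated by the points of its round.

\medskip\noindent\emph{Step 3. The test vector.}
Apply Lemma~\ref{LemMedian} to the coordinates of $W_1,W_2,\ldots$ along $f_1,\ldots,f_m$, and put $y=\sum_iy_if_i$. Since $\rho_m<\infty$ almost surely, $y$ is the orthogonal projection of a convex combination of the $W$'s. Thus $\|y\|\le1$ and $y$ satisfies \eqref{eq:good}. Let $N_i$ be the number of points used by the first $\rho_i$ rounds. Then $N_1\le\cdots\le N_m$, and Wald's identity gives $\E N_i\le8\cdot3^{i+j}s$.

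Fix $N$. If $N<N_1$, put $c=0$. Otherwise let $l$ be the largest index with $N_l\le N$, and choose $c\in\conv\{W_1,\ldots,W_{\rho_l}\}$ with $c_i=y_i$ for $i\le l$. In both cases $c\in C_N$, $\|c\|\le1$, and
$$
|c_i-y_i|\le\Delta_i\,\I[N<N_i],\qquad
\Delta_i=\begin{cases}2,& i\le j,\\ 2\cdot4^{-i},& i>j.\end{cases}
$$
By \eqref{eq:cone}, and since $y$ is orthogonal to $e_1,\ldots,e_k$,
$$
\ps{a_N}{y}_-\le|\ps{a_N}{y-c}|\le\omega(a_N)+\sum_{i=1}^m\Delta_i\,\I[N<N_i].
$$
Also $\sum_i3^i\Delta_i\le3^{j+1}-3+8(3/4)^{j+1}\le\frac72\,3^j$. Summing over $N$ and using \eqref{eq:h}, we obtain
$$
h(y)\le g+2(s-1-g)+2\sum_i\Delta_i\,\E N_i\le2s+56\cdot9^js\le57\cdot9^js .
$$

\medskip\noindent\emph{Step 4. Conclusion.}
By \eqref{eq:gap}, \eqref{eq:coord} and $y_j>4^{-j}$,
$$
4^{-j}(\kappa/2)^js\le2^{j-1}\cdot57\cdot9^js,
$$
that is, $(\kappa/144)^j\le57/2$. This is false, because $j\ge1$ and $\kappa/144>34$.
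\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThHomeo}]
Let $x$ be interior to $\conv(\supp P)$. Then $x$ is interior to the hull of finitely many support points. For some $r>0$, every closed halfspace containing $x$ contains the ball of radius $r$ around one of these points. So $D_P(x)>0$. If $x$ is not interior, some closed halfspace containing $x$ meets the support only within its bounding hyperplane, and $D_P(x)=0$. This identifies $\Omega_P$. By Theorem~\ref{ThExist}(i), $\Omega_P$ is also the interior of $\{\Phi_P<\infty\}$.

We record an observation that will be used again.
\begin{quote}
$(\ast)$ If $x\in\partial\conv\{z_1,\ldots,z_N\}$, then $x$ is a convex combination, with positive weights, of at most $d$ of the points. Each of those points lies in the affine hull of $x$ and the others, which has dimension at most $d-1$.
\end{quote}
Since $P$ is diffuse, $(\ast)$ gives $\P[x\in\partial K_N]=0$ for every $x$. So $\varphi_N$ is differentiable with gradient $\E\nu(x,K_N)$. The depth is bounded away from zero on any simplex with vertices in $\Omega_P$. By Lemma~\ref{LemCapture}, the series of gradients converges locally uniformly on $\Omega_P$, and $\nabla\Phi_P=G_P$ there.

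If $x$ tends to a boundary point of $\Omega_P$, then $D_P(x)\to0$ by upper semicontinuity. Theorem~\ref{ThCancel} gives $\|G_P(x)\|\to\infty$. Hence $\Phi_P$ is essentially smooth, and it is strictly convex on $\Omega_P$. By Theorem~26.5 of \citet{Roc70}, the gradient of such a function is a homeomorphism between the interiors of the domains of the function and of its conjugate, and its inverse is the gradient of the conjugate. The conjugate $\Phi_P^*$ is finite everywhere because $\Phi_P$ is superlinear. This proves both homeomorphism claims.

If $D_P(x)\ge(d+1)(1-\alpha)$, then $\|G_P(x)\|\le T_P(x)\le2/(1-\alpha)-2\le\lambda(\alpha)$. Conversely, if $\|G_P(x)\|\le\lambda(\alpha)$, then Theorem~\ref{ThCancel} and \eqref{eq:lambda} give $1/D_P(x)\le2\kappa^d/(1-\alpha)$. These are the two inclusions.
\end{proof}

The following lemma handles both weak limits and extreme value limits.

\begin{Lem}\label{LemLimit}
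Let $P_k\in\PPP(\R^d)$, $m_k\ge1$ and $v_k\to v$. Let $L^k_t$ be the hull of $\lceil m_kt\rceil$ independent points with law $P_k$. Suppose that, for every $t>0$, $L_t^k$ converges in law to a random compact convex set $L_t$. Let $x_k$ minimize $\Phi_{P_k}-m_k\ps{v_k}{\cdot}$, and suppose that $\inf_km_kD_{P_k}(x_k)>0$. Then $(x_k)$ is bounded. Every cluster point $x$ satisfies $\int_0^\infty\P[x\notin L_t]\,dt<\infty$ and
\begin{equation}\label{eq:limit}
\int_0^\infty\E\big[\dist(y,L_t)-\dist(x,L_t)\big]\,dt\ge\ps{v}{y-x}\qquad\text{for all } y\in\R^d .
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1. Deep sequences.} Call $(z_k)$ \emph{$\tau$-deep} if $m_kD_{P_k}(z_k)\ge\tau>0$ for all large $k$. Lemma~\ref{LemCapture} then gives
\begin{equation}\label{eq:deep}
\P[z_k\notin L_t^k]\le2^{1-t\tau/(5(d+1))}.
\end{equation}
The right-hand side is below $1/2$ for some $t$, so tightness of $(L_t^k)_k$ shows that $(z_k)$ is bounded. The set $\{(z,K):z\notin K\}$ is open. By the portmanteau theorem, every cluster point $z$ satisfies \eqref{eq:deep} with $L_t$ in place of $L_t^k$. Therefore
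\begin{equation}\label{eq:deep2}
\int_0^\infty\P[z\notin L_t]\,dt\le15(d+1)/\tau .
\end{equation}
This applies to $(x_k)$. Passing to a subsequence, assume $x_k\to x$.

\medskip\noindent\emph{Step 2. Deep competitors.} Let $(y_k)$ be deep. The minimality of $x_k$ reads
$$
\int_0^\infty\E\big[\dist(y_k,L^k_t)-\dist(x_k,L^k_t)\big]\,dt\ge\ps{v_k}{y_k-x_k}.
$$
Along a subsequence with $y_k\to y'$, the integrand converges for each $t$, since $K\mapsto\dist(y',K)-\dist(x,K)$ is bounded and continuous. It is dominated by \eqref{eq:basic} and \eqref{eq:deep}. So \eqref{eq:limit} holds at $y'$.

\medskip\noindent\emph{Step 3. Arbitrary competitors.} Fix $y$. The integral in \eqref{eq:limit} is well defined in $(-\infty,\infty]$ by \eqref{eq:basic}, and we may assume it is finite. The function $\phi(t)=\E\min(1,\dist(y,L_t))$ is non-increasing, being a limit of such functions. It is integrable, because
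$$
\min(1,\dist(y,K))\le\dist(y,K)-\dist(x,K)+(1+\|x-y\|)\,\I[x\notin K].
$$
Hence $\ve_t=3\phi(t)+t^{-2}$ satisfies $t\ve_t\to0$ as $t\to\infty$.

Fix $t\ge1$ with $\ve_t<1$. Markov's inequality gives $\P[\dist(y,L_t)<\ve_t]\ge2/3$. So the event $\{\dist(y,L_t^k)<\ve_t\}$ has probability at least $1/2$ for large $k$. Let $y_k$ be a centerpoint of the conditional law of $\pi_{L_t^k}y$ given this event. Then $\|y_k-y\|\le\ve_t$.

Every closed halfspace $H$ containing $y_k$ meets $L_t^k$ with probability at least $1/(2d+2)$. A union bound gives $\lceil m_kt\rceil P_k[H]\ge1/(2d+2)$. Thus $(y_k)$ is $\tau$-deep with $\tau=1/(4(d+1)t)$. Let $y'$ be one of its cluster points. By Step~2, \eqref{eq:basic} and \eqref{eq:deep2}, the left-hand side of \eqref{eq:limit} is at least
$$
\ps{v}{y'-x}-60(d+1)^2t\ve_t\ge\ps{v}{y-x}-\|v\|\ve_t-60(d+1)^2t\ve_t .
$$
Let $t\to\infty$.
\end{proof}

If $P_k\to P$ weakly and $m_k=1$, the hulls converge to $L_t=K_{\lceil t\rceil}$. The conclusion of the lemma then says that $x\in\Omega_P$ and that $x$ minimizes $\Phi_P-\ps{v}{\cdot}$.

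\begin{proof}[Proof of Theorem~\ref{ThDepth}]
For diffuse $P$, the lower bound is part of Theorem~\ref{ThHomeo}. If $P$ is carried by a line, Theorem~\ref{ThExist}(iii) gives $D_P(q)\ge(1-\alpha)/2$. Otherwise let $P_k=P*\mathcal N(0,k^{-1}{\rm I}_d)$ and $x_k=Q_{P_k}(\alpha u)$. These laws are diffuse, so $D_{P_k}(x_k)\ge\kappa^{-d}(1-\alpha)/2$. Lemma~\ref{LemLimit} and uniqueness give $x_k\to q$. The bound passes to the limit by upper semicontinuity.

For the upper bound, let $y=q+tu$ and assume $D_P(y)>0$. By minimality of $q$ and \eqref{eq:basic},
$$
t\lambda(\alpha)\le\Phi_P(y)-\Phi_P(q)\le t\,T_P(y).
$$
Lemma~\ref{LemCapture} and \eqref{eq:lambda} give $2(d+1)/D_P(y)\ge\lambda(\alpha)+2\ge2/(1-\alpha)$.
\end{proof}

By Theorem~\ref{ThDepth} and \eqref{eq:lambda}, the minimizers in Lemma~\ref{LemLimit} always satisfy
$$
m_kD_{P_k}(x_k)\ge\frac{\kappa^{-d}m_k}{2+m_k\|v_k\|}\ge\frac{\kappa^{-d}}{2+\|v_k\|}.
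$$
The depth hypothesis of that lemma is therefore automatic from now on.

\subsection{Proofs for Section~\ref{sec:robust}}

\begin{proof}[Proof of Theorem~\ref{ThRobust}]
(i) Apply Lemma~\ref{LemLimit} with $m_k=1$ and $v_k=\lambda(\alpha_k)u_k$.

(ii) Let $0<\ve<(1-\alpha)/2$ and $P'=(1-\ve)P+\ve R$. Translate so that $0$ is a centerpoint of $P$. Then $D_{P'}(0)\ge1/(2d+2)$, and we take $o=0$ in $\Phi_{P'}$. Draw each point from $P$ with probability $1-\ve$, and from $R$ otherwise. For $\|x\|=r$, the difference $\dist(x,K_N)-\dist(0,K_N)$ is at least
\begin{itemize}
\item $-r$, if all $N$ points come from $R$;
\item $r-2\min(r,\max_{i\le N}\|Z_i\|)$, if all come from $P$;
\item $-\min(r,\|Z\|)$ in the remaining case, where $Z$ is the first point drawn from $P$.
\end{itemize}
So the $N$th term of $\Phi_{P'}(x)$ is at least $r((1-\ve)^N-\ve^N)-o(r)$ as $r\to\infty$, uniformly in $R$. By \eqref{eq:basic} and Lemma~\ref{LemCapture}, it is also at least $-r\,2^{1-N/(10(d+1)^2)}$. Fatou's lemma and \eqref{eq:lambda} give
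$$
\liminf_{\|x\|\to\infty}\ \inf_R\frac{\Phi_{P'}(x)}{\|x\|}\ge\lambda(1-2\ve)>\lambda(\alpha).
$$
The objective vanishes at $0$, so its minimizers are bounded uniformly in $R$.

Now let $(1-\alpha)/2<\ve<1$ and $R=\delta_{ku}$, and let $q_k$ be a hull quantile of the contaminated law. After scaling by $1/k$, these laws converge to $(1-\ve)\delta_0+\ve\delta_u$. By Theorem~\ref{ThExist}(iii), the only hull quantile of this limit with index $\alpha u$ is $u$. Equivariance and (i) give $q_k/k\to u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropExp}]
We may assume that $\mu(P)$ always lies in the hull of the atoms of $P$, since otherwise its depth is zero. For $j=2,\ldots,d$ we construct a law $P_j$ on the vertices of a $j$-dimensional simplex. One vertex $w_j$ will have mass $2^{2-j}/3$, and $\mu(P_j)$ will have a positive barycentric coordinate at $w_j$. For $j=2$, take the uniform law on the vertices of a triangle.

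Given $P_j$ with $j<d$, let $e$ be a unit vector orthogonal to its simplex. Let $\ell$ be the barycentric coordinate at $w_j$, extended to an affine function that is constant along $e$. Split the atom $w_j$ equally between $w_j\pm\eta e$ to obtain $P_{j+1}$. By continuity, $\ell(\mu(P_{j+1}))>0$ for small $\eta>0$. On the new simplex, $\ell$ is the sum of the barycentric coordinates at the two new vertices. One of these is therefore positive at $\mu(P_{j+1})$, and that vertex is $w_{j+1}$.

Finally, let $\ell$ be the barycentric coordinate at $w_d$. The closed halfspace $\{\ell\ge\ell(\mu(P_d))\}$ contains $\mu(P_d)$, and $w_d$ is the only atom in it.
\end{proof}

\subsection{Proofs for Section~\ref{sec:extreme}}

\begin{proof}[Proof of Theorem~\ref{ThExtreme}]
We apply Lemma~\ref{LemLimit} with $P_k$ the law of $Z/b(m_k)$, with $x_k=q_k/b(m_k)$, and with $v_k=\lambda(\alpha_k)u_k/m_k\to u$.

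(i) We have $m_kP_k\to\Lambda$ on continuity sets bounded away from $0$. By Theorem~5.3 of \citet{Res07}, the point process of $\lceil m_kt\rceil$ draws from $P_k$ converges in law to $\Pi_t$ outside each ball around $0$. The first draw tends to $0$ in probability. Replacing all points of norm at most $\eta$ by the origin moves a hull by at most $\eta$. Hence $L_t^k\to L_t=\conv(\{0\}\cup\Pi_t)$ in law, as in \citet{DMR87}.

Since $0\in L_t$, we have
\begin{equation}\label{eq:PsiBound}
\Psi_\Lambda(x)\le\|x\|\int_0^\infty\P[x\notin L_t]\,dt .
\end{equation}
Lemma~\ref{LemLimit} thus shows that $(x_k)$ is bounded and that its cluster points minimize $\Psi_\Lambda-\ps{u}{\cdot}$.

We check that the minimizer is unique. The sets $cL_t$ and $L_{c^\gamma t}$ have the same law, so $\Psi_\Lambda(cx)=c^{1+\gamma}\Psi_\Lambda(x)$. Also $L_t\to\{0\}$ in probability as $t\to0$, so $\Psi_\Lambda(x)>0$ for $x\ne0$. If $x$ and $y$ are both minimizers, convexity gives
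$$
\E\big[\dist(x,L_t)+\dist(y,L_t)-2\dist((x+y)/2,L_t)\big]=0
$$
for almost every $t$. Letting $t\to0$ gives $\|x\|+\|y\|=\|x+y\|$, so $x$ and $y$ lie on one ray from the origin. On a ray where $\Psi_\Lambda$ is finite, it is a positive multiple of $c\mapsto c^{1+\gamma}$, which is strictly convex. Hence $x=y$.

Suppose that $\Lambda\{z:\ps{u}{z}>0\}>0$. By homogeneity, $H=\{z:\ps{u}{z}\ge1\}$ has mass $c\in(0,\infty)$. Let $y\in H$ be a centerpoint of $R=\Lambda(\cdot\cap H)/c$. The number of points of $\Pi_t$ in $H$ is Poisson with mean $ct$, and the probability that it equals a given $N$ integrates to $1/c$ over $t>0$. By \eqref{eq:PsiBound}, $\Psi_\Lambda(y)\le\|y\|(1+T_R(y))/c<\infty$. Therefore $\Psi_\Lambda(\eta y)-\eta\ps{u}{y}<0$ for small $\eta>0$, and $q_\Lambda(u)\ne0$.

(ii) Slow variation gives $L_t=C$ for every $t$. By Lemma~\ref{LemLimit}, $(x_k)$ is bounded and each cluster point $x$ belongs to $C$. For $y\in C$, inequality \eqref{eq:limit} reads $\ps{u}{y-x}\le0$.
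\end{proof}

\subsection{Proofs for Section~\ref{sec:emp}}

\begin{proof}[Proof of Theorem~\ref{ThCLT}]
Put $v=\lambda(\alpha)u$. Choose a closed simplex $S\subset\Omega_P$ with $q$ in its interior, and $\tau>0$ with $D_P\ge2\tau$ on $S$. With probability tending to one, three things hold: $\hat q_n$ is interior to $S$, $D_{P_n}\ge\tau$ on $S$, and no hyperplane contains more than $d$ observations. These follow from consistency, the Glivenko--Cantelli theorem for halfspaces, and diffuseness. We work on this event.

Put $\varrho=2^{-\tau/(10(d+1))}$. Suppose that $j$ independent points are each drawn from one of two laws, under both of which $x$ has depth at least $\tau$. At least half of the points have the same law, so Lemma~\ref{LemCapture} gives
\begin{equation}\label{eq:mixed}
\P[\text{their hull does not contain } x]\le2\varrho^{\,j}.
\end{equation}
Write $G_N$, $V_{n,N}$ and $I_N$ for the $N$th terms of $G_P$, $G_{P_n}$ and \eqref{eq:IF}. Constants $C$ depend on $d$ only.

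\medskip\noindent\emph{Step 1. The estimating equation.}
Let $r_N$ be the probability, given the data, that $\hat q_n$ lies on the boundary of the hull of $N$ draws from $P_n$. For a unit vector $\theta$, the directional derivative of $\Phi_{P_n}$ at $\hat q_n$ is at least $\ps{v}{\theta}$, by minimality. By dominated convergence, it is at most $\ps{G_{P_n}(\hat q_n)}{\theta}+\sum_Nr_N$. Hence $\|G_{P_n}(\hat q_n)-v\|\le\sum_Nr_N$.

Observation $(\ast)$ and a union bound give $r_N\le CN^d/n$. If $\hat q_n$ is on the boundary of a hull, then some vertex of $S$ is outside that hull, so $r_N\le C\varrho^N$. Splitting the sum at a multiple of $\log n$ yields
\begin{equation}\label{eq:ee}
G_{P_n}(\hat q_n)=v+O\big((\log n)^{d+1}/n\big).
\end{equation}

\medskip\noindent\emph{Step 2. Terms of high order.}
Define
$$
\Delta_{n,N}=\sup_{x,z_2,\ldots,z_N}\Big\|\int\nu\big(x,\conv\{z_1,\ldots,z_N\}\big)\,d(P_n-P)(z_1)\Big\|.
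$$
For a set $A$ of at most $d+1$ indices, let $\pi_A$ be the projection of $x$ on $\conv\{z_i:i\in A\}$. It is the projection on the full hull if and only if $\ps{z_l-\pi_A}{\pi_A-x}\ge0$ for all $l$. By Carath\'eodory's theorem, this happens for some $A$. Each of these conditions is semialgebraic, with complexity depending only on $d$. So is the comparison of a coordinate of $\nu(x,\conv\{z_i:i\in A\})$ with a real number.

The subgraph of each coordinate of the integrand is therefore described by a Boolean combination of at most $CN^{d+2}$ polynomial inequalities, of degree at most $C$, with $dN$ real parameters. A class described by $s$ such inequalities of degree $D$ with $k$ parameters has VC dimension at most $2k\log_2(8eDs)$ \citep[Theorem~2.2]{GolJer95}. Here this is at most $CN^2$. The maximal inequality for bounded VC-subgraph classes \citep[Theorems~2.6.7 and~2.14.1]{VW96} gives $\E\Delta_{n,N}\le CN/\sqrt n$.

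Now write
$$
P_n^{\otimes N}-P^{\otimes N}=\sum_{j=1}^NP_n^{\otimes(j-1)}\otimes(P_n-P)\otimes P^{\otimes(N-j)} .
$$
In the $j$th term, the kernel vanishes whenever $x$ lies in the hull of the other $N-1$ points. By \eqref{eq:mixed},
\begin{equation}\label{eq:tail}
\sup_{x\in S}\sqrt n\sum_{N>M}\|V_{n,N}(x)-G_N(x)\|\le\sum_{N>M}2N\varrho^{N-1}\sqrt n\,\Delta_{n,N}.
\end{equation}
The expectation of the right-hand side tends to $0$ as $M\to\infty$, uniformly in $n$.

\medskip\noindent\emph{Step 3. Terms of fixed order.}
For fixed $N$, $V_{n,N}$ differs from the corresponding $U$-statistic by $O(1/n)$, uniformly in $x$. The coordinates of the kernels, indexed by $x$, form bounded semialgebraic families, and hence VC-subgraph classes. For such classes, the centered $U$-process multiplied by $\sqrt n$ is asymptotically equicontinuous for the $L^2(P^{\otimes N})$ distance between kernels \citep[Theorem~4.9]{ArcGin93}. The kernel is continuous in this distance at $x=q$, because $\P[q\in\partial K_N]=0$. Consistency and Hoeffding's projection give
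$$
\sqrt n(V_{n,N}-G_N)(\hat q_n)=\sqrt n(V_{n,N}-G_N)(q)+o_{\rm P}(1)=\frac1{\sqrt n}\sum_{i=1}^nI_N(q,X_i)+o_{\rm P}(1).
$$
Sum over $N\le M$ and let $M\to\infty$, using \eqref{eq:tail} and the uniform convergence of \eqref{eq:IF}. Together with \eqref{eq:ee}, this gives
$$
G_P(\hat q_n)=v-\frac1n\sum_{i=1}^nI(q,X_i)+o_{\rm P}(n^{-1/2}).
$$
Applying $G_P^{-1}$ proves the representation and the limit law.

The map $G_P^{-1}=\nabla\Phi_P^*$ is the gradient of a finite convex function. It is therefore differentiable almost everywhere \citep[Chapters~12--13]{RocWet98}. Since $\alpha u\mapsto\lambda(\alpha)u$ is a diffeomorphism from $\B^d$ onto $\R^d$, this proves (i).

\medskip\noindent\emph{Step 4. Densities of bounded variation.}
Let $P^h$ have density $f(\cdot+h)$. Then $G_P(q+h)=G_{P^h}(q)$, the total variation norm of $P^h-P$ is $O(\|h\|)$, and $D_{P^h}(q)\ge\tau$ for small $h$. Apply the telescoping identity of Step~2 twice. The $N$th remainder consists of at most $N^2$ terms, each with two factors $P^h-P$. By \eqref{eq:mixed}, each term is $O(\|h\|^2\varrho^{N-2})$. Therefore
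\begin{align*}
G_P(q+h)-G_P(q)&=\int I(q,z)\big(f(z+h)-f(z)\big)\,dz+O(\|h\|^2)\\
&=\int_0^1\!\!\int I(q,z-th)\,\ps{h}{Df(dz)}\,dt+O(\|h\|^2).
\end{align*}
For $z\ne q$, observation $(\ast)$ gives $\P[q\in\partial\conv\{z,Z_2,\ldots,Z_N\}]=0$. Thus the bounded function $I(q,\cdot)$ is continuous off $q$. In dimension $d\ge2$, the measure $Df$ has no atoms. By dominated convergence, $G_P$ is differentiable at $q$ with Jacobian matrix $A=\int I(q,z)\,Df(dz)^T$.

Every $G_N$ is a monotone map. Keeping only $N=1$ and applying Fatou's lemma, we get, for each unit vector $\theta$,
$$
\ps{\theta}{A\theta}\ge\E\bigg[\frac{1}{\|q-Z\|}\Big(1-\frac{\ps{\theta}{q-Z}^2}{\|q-Z\|^2}\Big)\bigg]>0 .
$$
So $A$ is invertible, and the continuous inverse $G_P^{-1}$ is differentiable at $v$ with $J=A^{-1}$.

Finally, suppose that $\ps{\theta}{I(q,\cdot)}=0$ holds $P$-almost surely. By continuity it holds on $\supp P\setminus\{q\}$, which carries $Df$. Then $\theta^TA=0$, so $\theta=0$. This proves (ii).
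\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThEmpExtreme}]
Put $m_n=2/(1-\alpha_n)$, so that $m_n\to\infty$ and $m_n/n\to0$. Let $\tilde P_n$ be the empirical law of the points $X_i/b(m_n)$, $i\le n$. It suffices to show that every subsequence has a further subsequence along which, for almost every data sequence, the hulls $L_t^n$ drawn from $\tilde P_n$ converge in law for all $t$ to the limits $L_t$ found in the proof of Theorem~\ref{ThExtreme}. That proof then applies to each such data sequence.

Under Assumption~\ref{AsH}, the tail empirical measure $m_n\tilde P_n$ converges to $\Lambda$ in probability, in the metrizable vague topology away from the origin \citep[Theorem~5.3]{Res07}. It therefore converges almost surely along a further subsequence. The convergence of the hulls follows as before.

Under Assumption~\ref{AsL}, fix $t$ and draw $M=\lceil m_nt\rceil$ indices uniformly from $\{1,\ldots,n\}$. The number $M'$ of distinct indices satisfies $\E[M-M']\le M^2/n=o(M)$. Given the indices, $L_t^n$ has the law of $K_{M'}/b(m_n)$. By slow variation, $L_t^n\to C$ in probability, jointly over the data and the indices. Along a further subsequence, this convergence holds conditionally on almost every data sequence, for all rational $t$. Since the hulls increase with $t$, it then holds for all $t>0$.
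\end{proof}

\end{document}
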